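\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\SH}{\mathscr H}
\newcommand{\SE}{\mathscr E}
\newcommand{\CS}{\mathcal S}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Voronoi}{Vorono\"\i}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flexibility of \Voronoi\ Summation Formulae]{Flexibility of \Voronoi\ Summation Formulae of High Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

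\begin{abstract}
We study the sequences that satisfy the \Voronoi\ summation formula of rank $n$ for all primitive Dirichlet characters at once. For $n\geq 5$, every sequence that is bounded in mean square and has cancellation on the major arcs agrees with such a sequence up to a power saving. Three consequences follow. These formulae imply no uniform cancellation in additively twisted sums. Weil's converse theorem has no analogue without Euler product for $n\geq5$, nor for $n=4$ and large conductor. Finally, all the twisted $L$-functions can be made to vanish at any given point of the strip $2/n<\Re s<1-2/n$. The strip is best possible, and its edges are those of Luo's nonvanishing theorem for $\GL_n$.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

\subsection{Background}

The \Voronoi\ summation formula for $\GL_n$ of Miller and Schmid \cite{MS} exchanges a weight function for its Hankel transform of rank $n$. The kernels of these transforms were analysed by Qi \cite{Qi}, with a view to applications in number theory. The archimedean side of the formula is therefore well understood in every rank. Its principal applications, however, all stop at rank three or four.

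In this article we shall show that there is an obstruction behind this. From rank five on, the formulae for all Dirichlet twists together have an abundance of solutions, and among them are counterexamples to each of these applications.

\subsubsection{\Voronoi\ sequences}

Let $e(x)=e^{2\pi ix}$, $\Gamma_{\BR}(s)=\pi^{-s/2}\Gamma(s/2)$ and $f^*(s)=\overline{f(1-\bar s)}$. The letter $\chi$ always denotes a primitive Dirichlet character, possibly trivial. Its conductor is $q$, and its parity is $\kappa\in\{0,1\}$. We fix the following data:
\begin{itemize}
\item[-] a rank $n$ and a conductor $N\geq 1$;
\item[-] gamma factors $\gamma_\kappa(s)=\prod_{l=1}^n\Gamma_{\BR}(s+\mu_{l,\kappa})$, with $\Re\mu_{l,\kappa}\geq0$;
\item[-] for each $\chi$, an arbitrary root number $\varepsilon_\chi$ of modulus one.
\end{itemize}
For a sequence $a=(a(m))_{m\geq1}$ of polynomial growth, put
\[
L(s,\chi)=\sum_{m=1}^\infty\frac{a(m)\chi(m)}{m^s},\qquad
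\Lambda(s,\chi)=(Nq^n)^{s/2}\gamma_\kappa(s)L(s,\chi).
\]

\begin{defn}
We call $a$ a \Voronoi\ sequence if, for every $\chi$, the function $\Lambda(s,\chi)$ is entire, is bounded in vertical strips, and satisfies
\begin{equation}\label{1eq: FE}
\Lambda(s,\chi)=\varepsilon_\chi\Lambda^*(s,\chi).
\end{equation}
\end{defn}

\Voronoi\ sequences form a real vector space. By Mellin inversion, \eqref{1eq: FE} is the summation formula
\begin{equation}\label{1eq: Voronoi}
\sum_{m=1}^\infty a(m)\chi(m)\upsilon(m)=\frac{\varepsilon_\chi}{\sqrt{Nq^n}}\sum_{m=1}^\infty\overline{a(m)\chi(m)}\,\Upsilon\Big(\frac m{Nq^n}\Big),\qquad \upsilon\in C_c^\infty(\BR_+),
\end{equation}
where the Mellin transforms are related by $\widetilde\Upsilon(s)=\overline{\gamma_\kappa(\bar s)}\,\widetilde\upsilon(1-s)/\gamma_\kappa(1-s)$. Suppose that $\boldsymbol\lambda$ is purely imaginary and that $\mu_{l,\kappa}-\lambda_l\in\{0,1\}$ is congruent to $\delta_l+\kappa$ modulo $2$. Then $\Upsilon$ is, up to a power of $i$, the Hankel transform of index $(\boldsymbol\lambda,\boldsymbol\delta)$ in \cite{Qi}, applied to the extension of $\upsilon$ with parity $\kappa$. Thus \eqref{1eq: Voronoi} is the multiplicative form of the \Voronoi\ summation formula. See \cite{KZ} for its relation to the additive form.

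The Hecke eigenvalues of a cusp form for $\GL_n(\BZ)$ that is tempered at infinity form a \Voronoi\ sequence with $N=1$. They also satisfy the Rankin--Selberg bound
\begin{equation}\label{1eq: RS}
\sum_{m\leq x}|a(m)|^2\ll x.
\end{equation}

\subsubsection{Three applications and their ranges}

The first application is to the sums $\sum_{m\leq x}a(m)e(m\alpha)$. For cusp forms these are $O(x^{1/2+\epsilon})$ when $n=2$, by Wilton \cite{Wilton}, and $O(x^{3/4+\epsilon})$ when $n=3$, by Miller \cite{Miller}, uniformly in $\alpha$. Qi \cite{Qi-Wilton} extended both results to number fields. For $n\geq4$ the same argument does not improve on the trivial bound.

The second is to converse theorems. For $n=2$, Hecke \cite{Hecke} found that a single functional equation has an infinite dimensional space of solutions once $N>4$. Weil \cite{Weil} proved that the twisted equations force modularity, and he did not need an Euler product. For $n=3$, twists by characters suffice in the presence of an Euler product \cite{JPSS}. For $n\geq4$, an example of Piatetski-Shapiro shows that they do not control the ramified local components. Cogdell and Piatetski-Shapiro \cite{CPS} conjecture that they still force an Euler product to be automorphic at almost all places.

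The third is to nonvanishing. Improving on Rohrlich \cite{Rohrlich} and Barthel--Ramakrishnan \cite{BR}, Luo \cite{Luo} proved for cusp forms that $L(s,\chi)\neq0$ for infinitely many $\chi$ whenever $\Re s\notin[2/n,1-2/n]$. Radziwi\l\l\ and Yang \cite{RY} reached the central point for $n=4$, and they describe their theorem as being at the limit of analytic methods.

\subsection{Main results}

Write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and define the major arcs
\[
\fM(X,Y)=\big\{\alpha\in\BR/\BZ:\ \|d\alpha\|\leq Y/X\text{ for some integer }1\leq d\leq Y\big\}.
\]
Their measure is at most $2Y^2/X$. Throughout, $Z$ is an arbitrary finite subset of the strip
\begin{equation}\label{1eq: strip}
\frac2n<\Re s<1-\frac2n .
\end{equation}
It is necessarily empty when $n=4$.

\begin{thm}\label{thm: approximation}
Let $n\geq5$, and let $a_0$ be a sequence satisfying \eqref{1eq: RS}. Suppose that there are $\vartheta\in\big(\frac2n,\frac12\big)$ and $\eta>0$ such that, for each $w\in C_c^\infty(\BR_+)$ and all $X\geq1$,
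\begin{equation}\label{1eq: major}
\int_{\fM(X,X^\vartheta)}\Big|\sum_m a_0(m)w(m/X)e(m\alpha)\Big|^2d\alpha\ll_w X^{1-\eta}.
\end{equation}
Then there are a \Voronoi\ sequence $a$ and $\eta'>0$ such that
\begin{equation}\label{1eq: close}
\sum_{m\leq x}|a(m)-a_0(m)|^2\ll x^{1-\eta'},
\end{equation}
and such that $L(z,\chi)=0$ for every $z\in Z$ and every $\chi$.
\end{thm}

Condition \eqref{1eq: major} holds whenever the exponential sums of $a_0$ have uniform square-root cancellation. So $a_0$ may be almost any sequence of signs, or the normalized Ramanujan function $\tau(m)m^{-11/2}$. It may also be a pure exponential.

\begin{cor}\label{cor: Wilton}
Let $n\geq5$, and suppose that $\|d\alpha_0\|\gg_\epsilon d^{-1-\epsilon}$ for all $d\geq 1$ and $\epsilon>0$. For each $\epsilon>0$ there is a \Voronoi\ sequence satisfying \eqref{1eq: RS} with
\[
\sum_{m\leq x}a(m)e(-m\alpha_0)=x+O\big(x^{\frac12+\frac1{n-2}+\epsilon}\big).
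\]
If $n\geq9$, there is a \Voronoi\ sequence with $a(m)=e(m\alpha_0)+O(m^{-1/200})$ for all $m$.
\end{cor}

The next theorem says that, from rank four on, all the twists together are as weak as Hecke's single equation is in rank two. Prescribing finitely many Euler factors does not change this. Let $M$ be a positive integer, let $\alpha_{p,l}$ be complex numbers with $|\alpha_{p,l}|\leq1$, and put
\[
E(s,\chi)=\prod_{p\mid M}\prod_{l=1}^n\big(1-\alpha_{p,l}\chi(p)p^{-s}\big)^{-1}.
\]

\begin{thm}\label{thm: dimension}
Suppose that $n\geq5$, or that $n=4$ and $N$ exceeds a constant depending only on $M$ and the gamma factors. There is a real vector space of uncountable dimension consisting of \Voronoi\ sequences that satisfy \eqref{1eq: RS}, factor as
\begin{equation}\label{1eq: partial Euler}
\sum_m a(m)m^{-s}=E(s,1)\sum_{(m,M)=1}b(m)m^{-s},
\end{equation}
and have $L(z,\chi)=0$ for every $z\in Z$ and every $\chi$.
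\end{thm}

Only countably many cuspidal representations have given gamma factors, so their $L$-functions cannot span this space. Also, for $n\geq5$, the Hecke eigenvalues of a cusp form as above can be deformed in uncountably many independent directions, keeping every formula \eqref{1eq: Voronoi} and any given finite set of coefficients.

The thresholds in these results are sharp in the following sense.

\begin{thm}\label{thm: optimal}
{\rm(1).} Let $n\geq4$ and $\Re z>1-\frac2n$. If $a$ is a nonzero \Voronoi\ sequence satisfying \eqref{1eq: RS}, then $L(z,\chi)\neq0$ for infinitely many $\chi$.

{\rm(2).} Let $n\leq3$ and let $\alpha_0$ be irrational. No \Voronoi\ sequence satisfies \eqref{1eq: close} with $a_0(m)=e(m\alpha_0)$.

{\rm(3).} Let $n\geq5$ and $0<\vartheta<\frac2n$. There is a bounded sequence $a_0$ satisfying \eqref{1eq: major} for which no \Voronoi\ sequence satisfies \eqref{1eq: close}.
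\end{thm}

Part (1) is Luo's theorem, for \Voronoi\ sequences in place of cusp forms. We include a proof, by a first moment as in \cite{Luo}, to confirm that nothing else is used. With Theorem \ref{thm: dimension}, it shows that $1-2/n$ is exactly the exponent that the functional equations and the Rankin--Selberg bound can deliver.

\begin{rem}
We do not obtain a full Euler product, so the conjecture of \cite{CPS} is not decided here. Nor do we treat the degenerate terms of the additive formula in \cite{MS}, which involve Fourier coefficients with several indices. The expected statements about genuine cusp forms are not contradicted. What we prove is that, for $n\geq 5$, they do not follow from \eqref{1eq: Voronoi} and \eqref{1eq: RS}.
\end{rem}

\subsection{Outline of article}

\subsubsection{Counting equations}

The Bessel kernel of rank $n$ oscillates like $e(\pm nx^{1/n})$ at infinity \cite{Qi}. Hence \eqref{1eq: Voronoi} relates a sum of $a(m)\chi(m)m^{it}$ over $m\asymp X$ to a sum of length $N(q(1+|t|))^n/X$. Both lengths are at most $X$ for about $(X^2/N)^{2/n}$ essentially different pairs $(\chi,t)$. This is less than the number $X$ of unknowns when $n>4$, or when $n=4$ and $N$ is large. A count of this kind is used in rank two by Booker, Lee and Zubrilina \cite{BLZ}, where it points to an overdetermined system and guides the proof of a finiteness theorem. The count alone proves nothing, since the equations at large scales might use up the freedom at small ones.

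\subsubsection{A sampling inequality}

We shall instead prove an a priori estimate for the adjoint problem. This strategy is taken from Kulikov, Nazarov and Sodin \cite{KNS}, whose work was motivated by the interpolation formula of Radchenko and Viazovska \cite{RV}; see also \cite{BRS}. They use the Poincar\'e--Wirtinger inequality to recover one function from samples of it and of its Fourier transform, and they deduce the existence of many summation formulae.

Here there are infinitely many functions $\phi_\chi$, one for each character, and all must be recovered from the single sequence $\sum_\chi\chi(m)\phi_\chi(m)$. In \S\ref{sec: Farey} we prove the required substitute for the Poincar\'e--Wirtinger inequality. It rests on the disjointness of the Ford circles. It loses no logarithm, which is essential when $n=4$. In \S\ref{sec: sampling} we use the symmetry of $\phi_\chi$ under the Hankel transform to absorb its error term. Only the Mellin description of that transform is needed. Theorems \ref{thm: approximation} and \ref{thm: dimension} follow by duality in \S\ref{sec: construction}, and Theorem \ref{thm: optimal} is proved in \S\ref{sec: optimal}.

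\section{Preliminaries on Farey fractions}\label{sec: Farey}

Write $\br u=(1+u^2)^{1/2}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)dx$. In this section $X\geq1$ is given, and implied constants are independent of it.

\subsection{The spacing of rational numbers}

For $r\in\BQ$ with denominator $d(r)$, and $\alpha\in\BR$, define
\[
Y_r=Y_r(\alpha)=d(r)\br{X(\alpha-r)},\qquad \rho_r=Y_r^2/X .
\]

\begin{lem}\label{lem: Ford}
For each $\alpha$, at most one $r\in\BQ$ has $\rho_r<1$. Moreover, if $\omega>1$, then
\[
\sum_{r\in\BQ}\max\{1,\rho_r\}^{-\omega}\ll_\omega1 .
\]
\end{lem}

\begin{proof}
For $r=c/d$ in lowest terms, let $v_r=\big(d/\sqrt X,\sqrt X(d\alpha-c)\big)$. Then $|v_r|^2=\rho_r$, and $\det(v_r,v_{r'})$ is a nonzero integer if $r\neq r'$. Hence $\rho_r\rho_{r'}\geq1$. The vectors with $\rho_r\leq R$ lie in a half-plane, and any two make an angle of at least $1/R$. So there are at most $\pi R+1$ of them, and dyadic summation completes the proof.
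\end{proof}

\subsection{Sums over characters}

By a \textit{family} we mean a collection $f=(f_\chi)$ of functions in $C_c^\infty(\BR_+)$, all but finitely many of which are zero. Let $\nu_\chi$ be the density of the integers coprime to $qM$. Put
\[
F(m)=\mathbf 1_{(m,M)=1}\sum_\chi\chi(m)f_\chi(m),\qquad
D_\omega(f)=\sum_\chi\nu_\chi\int_{\BR}\big(q\br{X\xi}\big)^{2\omega}|\widehat f_\chi(\xi)|^2d\xi .
\]

\begin{prop}\label{prop: Farey}
Let $f=\sum_{j\in J}f^j$ be a finite sum of families, and let $\omega_j>1$. The following hold with implied constants depending only on $M$, $|J|$ and the $\omega_j$.

{\rm(1).} With $R=\sum_jX^{-\omega_j}D_{\omega_j}(f^j)$, we have
\[
D_0(f)\ll\sum_m|F(m)|^2+R,\qquad \sum_m|F(m)|^2\ll D_0(f)+R .
\]

{\rm(2).} Let $1\leq Y\leq\sqrt X$, and let $S(\alpha)=\sum_mb(m)e(m\alpha)$ be a finite sum. Then
\[
\sum_mb(m)F(m)\ll\|S\|_{L^2(\fM(X,Y))}D_0(f)^{\frac12}+\|S\|_{L^2(\BR/\BZ)}\sum_jY^{-\omega_j}D_{\omega_j}(f^j)^{\frac12}.
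\]
\end{prop}

\begin{proof}
Expand $\mathbf 1_{(m,M)=1}\chi(m)=\sum_{r\in\BQ/\BZ}c_\chi(r)e(rm)$. Only those $r$ with $d(r)\mid qM$ occur, and $\sum_r|c_\chi(r)|^2=\nu_\chi$. If $k$ is coprime to $d(r)qM$, then $c_\chi(kr)=\overline\chi(k)c_\chi(r)$. For $\chi\neq\chi'$ and given $d$, there is $k$ coprime to $dqq'M$ with $\chi(k)\neq\chi'(k)$. The substitution $r\mapsto kr$ therefore shows that
\begin{equation}\label{2eq: orthogonal}
\sum_{r\in\BQ/\BZ,\ d(r)=d}c_\chi(r)\overline{c_{\chi'}(r)}=0 .
\end{equation}
For $r\in\BQ$, put $u_r(\alpha)=\sum_\chi c_\chi(r)\widehat f_\chi(\alpha-r)$, and define $u^j_r$ from $f^j$ in the same way. Poisson summation gives
\[
U(\alpha):=\sum_mF(m)e(-m\alpha)=\sum_{r\in\BQ}u_r(\alpha).
\]
Unfolding the integral and using \eqref{2eq: orthogonal}, we obtain for $\omega\geq0$
\begin{equation}\label{2eq: unfold}
\int_0^1\sum_{r\in\BQ}Y_r^{2\omega}|u_r|^2d\alpha\leq M^{2\omega}D_\omega(f),
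\end{equation}
with equality if $\omega=0$. The same holds for each $f^j$.

(1). Let $\omega=\min_j\omega_j$ and $B(\alpha)=\sum_{\rho_r\geq1}\rho_r^\omega|u_r|^2$. Since $\rho_r^\omega\leq\rho_r^{\omega_j}$ in this sum, \eqref{2eq: unfold} yields $\int_0^1B\,d\alpha\ll R$. Let $u(\alpha)$ denote the term $u_r(\alpha)$ with $\rho_r<1$, or zero if there is none. By Lemma \ref{lem: Ford} and Cauchy's inequality, $U=u+O(B^{1/2})$. Hence
\[
\sum_r|u_r|^2\leq|u|^2+B\ll|U|^2+B,\qquad |U|^2\ll\sum_r|u_r|^2+B.
\]
Now integrate over $\alpha$ and apply Parseval's identity.

(2). The sum equals $\int_0^1S\,U\,d\alpha$. The terms of $U$ with $Y_r\leq Y$ occur only for $\alpha\in\fM(X,Y)$. They have $\rho_r\leq1$, so there are $O(1)$ of them, and they contribute the first term of the bound. If $Y_r>Y$, then $\max\{1,\rho_r\}\leq(Y_r/Y)^2$. Thus Lemma \ref{lem: Ford} gives
\[
\Big|\sum_{Y_r>Y}u^j_r\Big|^2\ll Y^{-2\omega_j}\sum_rY_r^{2\omega_j}|u^j_r|^2 .
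\]
Cauchy's inequality and \eqref{2eq: unfold} give the second term.
\end{proof}

\section{Test functions and the sampling operator}\label{sec: sampling}

Assume $n\geq4$. Enlarging $Z$, we may suppose that it is stable under $z\mapsto1-\bar z$. Then $P(s)=\prod_{z\in Z}i(s-z)$ satisfies $P^*=P$. Put $\beta_z=\Re z-\frac12$, and choose $\sigma$ with
\begin{equation}\label{3eq: sigma}
\frac1n<\sigma<\frac12,\qquad \sigma>|\beta_z|+\frac2n\quad(z\in Z).
\end{equation}
In view of \eqref{1eq: strip}, every $\sigma<\frac12$ close enough to $\frac12$ is admissible. Let
\[
J=\{0\}\cup Z,\qquad \beta_0=-\sigma,\qquad \omega_j=\tfrac12n(\sigma-\beta_j)\quad(j\in J).
\]
Then $\omega_j>1$ for all $j\in J$. In this section, implied constants may depend on the gamma factors, $M$, $Z$ and $\sigma$, but not on $N$ or $\chi$.

\subsection{The functional equations as orthogonality relations}

Fix square roots of the $\varepsilon_\chi$, and define
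\[
G_\chi(s)=\varepsilon_\chi^{-1/2}(Nq^n)^{s/2}\gamma_\kappa(s)E(s,\chi)/P(s).
\]
On $\Re s>0$ this is holomorphic apart from simple poles at the points of $Z$.

A \textit{test function} is a finite sum of functions $g-g^*$, where
\begin{equation}\label{3eq: g}
g(s)=\zeta\,y^{s-\frac12}e^{(s-\frac12)^2},\qquad \zeta\in\BC,\ y>0.
\end{equation}
Let $\SH_0$ be the real vector space of collections $H=(H_\chi)$ of test functions, all but finitely many of which are zero. For $H\in\SH_0$ put $h_\chi=G_\chi H_\chi$ and
\[
\phi_\chi(x)=\frac1{2\pi i}\int_{(\frac12+\sigma)}h_\chi(s)x^{-s}ds,\qquad
\CS H(m)=\mathbf 1_{(m,M)=1}\sum_\chi\chi(m)\phi_\chi(m).
\]
Each $\phi_\chi$ decays rapidly at infinity, as one sees by moving the contour to the right. We call $\CS$ the \textit{sampling operator}.

\begin{lem}\label{lem: criterion}
Let $b$ be a sequence of polynomial growth, supported on the integers coprime to $M$. Suppose that
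\[
\Re\sum_mb(m)\,\CS H(m)=0\qquad\text{for all }H\in\SH_0 .
\]
Then the sequence $a$ defined by \eqref{1eq: partial Euler} is a \Voronoi\ sequence, and $L(z,\chi)=0$ for all $z\in Z$ and all $\chi$.
\end{lem}

\begin{proof}
Fix $\chi$ and a large $c$. Put $B(s)=G_\chi(s)\sum_mb(m)\chi(m)m^{-s}$ and
\[
\theta(y)=\frac1{2\pi i}\int_{(c)}B(s)e^{(s-\frac12)^2}y^{\frac12-s}ds .
\]
Take $H$ with the single component $H_\chi=g-g^*$, with $g$ as in \eqref{3eq: g}. The hypothesis reads $\Re\big(\zeta\theta(1/y)-\bar\zeta\theta(y)\big)=0$. As $\zeta$ is arbitrary, $\theta(1/y)=\overline{\theta(y)}$. Now $\theta$ decays rapidly at infinity, and therefore also at zero. The identity
\[
B(s)e^{(s-\frac12)^2}=\int_0^\infty\theta(y)y^{s-\frac12}\frac{dy}y
\]
then shows that $B$ is entire, that $B^*=B$, and that $B(s)\ll e^{|s|^2}$ in vertical strips.

Hence $\Lambda(s,\chi)=\varepsilon_\chi^{1/2}P(s)B(s)$ is entire, satisfies \eqref{1eq: FE}, and vanishes on $Z$. Since $\gamma_\kappa$ has no zeros, $L(s,\chi)$ vanishes on $Z$ too. Finally, $\Lambda(s,\chi)$ is bounded on the lines $\Re s=c$ and $\Re s=1-c$, and so between them by the Phragm\'en--Lindel\"of principle.
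\end{proof}

\subsection{Estimates for test functions}

We give $\SH_0$ the norm
\[
\|H\|^2=\sum_\chi\nu_\chi\|h_\chi\|^2,\qquad
\|h_\chi\|^2=\frac1{2\pi}\int_{\BR}\big|h_\chi(\tfrac12+\sigma+it)\big|^2dt=\int_0^\infty|\phi_\chi(x)|^2x^{2\sigma}dx .
\]
This norm measures decay at infinity. The symmetry $H_\chi^*=-H_\chi$ converts decay into smoothness. To use it, move the contour to the left and write $\phi_\chi=\sum_{j\in J}\phi^j_\chi$, where
\[
\phi^0_\chi(x)=\frac1{2\pi i}\int_{(\frac12-\sigma)}h_\chi(s)x^{-s}ds,\qquad
\phi^z_\chi(x)=r_{\chi,z}\,x^{-z},\quad r_{\chi,z}=\operatorname*{Res}_{s=z}h_\chi(s).
\]

\begin{lem}\label{lem: reflection}
We have
\begin{align}
\int_{\BR}(q\br t)^{2\omega_0}\big|h_\chi(\tfrac12-\sigma+it)\big|^2dt&\ll N^{-2\sigma}\|h_\chi\|^2,\label{3eq: left}\\
q^{2\omega_z}|r_{\chi,z}|^2&\ll N^{\beta_z-\sigma}\|h_\chi\|^2 .\label{3eq: residue}
\end{align}
\end{lem}

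\begin{proof}
Both $|H_\chi|$ and $|P|$ take equal values at the two points $\frac12\pm\sigma+it$. At these points $|E(s,\chi)|\asymp1$, because $\sigma<\frac12$. By Stirling's formula,
\begin{equation}\label{3eq: pointwise}
\big|h_\chi(\tfrac12-\sigma+it)\big|\ll\big(Nq^n\br t^n\big)^{-\sigma}\big|h_\chi(\tfrac12+\sigma+it)\big| .
\end{equation}
This gives \eqref{3eq: left}, as $\omega_0=n\sigma$. Next, the function
\[
h_\chi(s)P(s)(Nq^n)^{\frac12(\frac12+\sigma-s)}e^{(s-\frac12)^2}
\]
is holomorphic and rapidly decreasing on $|\Re s-\frac12|\leq\sigma$. By \eqref{3eq: pointwise}, its $L^1$ norm on each boundary line is $O(\|h_\chi\|)$. Cauchy's integral formula bounds its value at $z$ by $O(\|h_\chi\|)$, which is \eqref{3eq: residue}.
\end{proof}

Fix a real $w\in C_c^\infty\big((\frac12,2)\big)$ with $\sum_{k\in\BZ}w(x/2^k)^2=1$ on $\BR_+$. Until the end of \S\ref{sec: construction}, $X$ runs over $1,2,4,\dots$, so that $\sum_Xw(x/X)^2=1$ for $x\geq1$. Define the families
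\[
f_X=\big(w(x/X)\phi_\chi(x)\big)_\chi,\qquad f^j_X=\big(w(x/X)\phi^j_\chi(x)\big)_\chi .
\]
The forms $D_\omega$ of these families are taken with the same $X$.

\begin{lem}\label{lem: local}
We have $D_0(f_X)\ll X^{-2\sigma}\|H\|^2$ and
\begin{align}
\sum_XX^{-2\sigma}D_{\omega_0}(f^0_X)&\ll N^{-2\sigma}\|H\|^2,\label{3eq: local 0}\\
D_\omega(f^z_X)&\ll_\omega X^{-2\beta_z}\sum_\chi\nu_\chi q^{2\omega}|r_{\chi,z}|^2\qquad(z\in Z,\ \omega\geq0).\label{3eq: local z}
\end{align}
In particular, $D_{\omega_j}(f^j_X)\ll N^{\beta_j-\sigma}X^{-2\beta_j}\|H\|^2$ for every $j\in J$.
\end{lem}

\begin{proof}
The first bound is immediate, and \eqref{3eq: local z} follows by rescaling. For \eqref{3eq: local 0} we claim that, for all $\omega\geq0$,
\begin{equation}\label{3eq: Sobolev}
\sum_XX^{-2\sigma}\int_{\BR}\br{X\xi}^{2\omega}\big|\widehat{f^0_{X,\chi}}(\xi)\big|^2d\xi\ll_\omega\int_{\BR}\br t^{2\omega}\big|h_\chi(\tfrac12-\sigma+it)\big|^2dt .
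\end{equation}
If $\omega$ is an integer, Leibniz's rule bounds the left side by a constant times
\[
\sum_{k=0}^\omega\int_0^\infty\big|(x\,d/dx)^k\phi^0_\chi(x)\big|^2x^{-2\sigma}dx,
\]
and the Plancherel formula for the Mellin transform gives \eqref{3eq: Sobolev}. This argument applies to any function on the line $\Re s=\frac12-\sigma$ in place of $h_\chi$. The general case therefore follows by interpolation between weighted $L^2$ spaces \cite[Theorem 5.4.1]{BL}. Now combine \eqref{3eq: Sobolev} with \eqref{3eq: left}. The last assertion follows from \eqref{3eq: residue}, \eqref{3eq: local 0} and \eqref{3eq: local z}.
\end{proof}

\subsection{The sampling inequality}

Let $\SH$ be the completion of $\SH_0$. Let $\ell^2_{\pm\sigma}$ be the space of sequences $b$, supported on the positive integers coprime to $M$, with $\sum|b(m)|^2m^{\pm2\sigma}<\infty$. We regard these as real Hilbert spaces, and we identify $\ell^2_{-\sigma}$ with the dual of $\ell^2_\sigma$ through the pairing $\Re\sum b(m)b'(m)$.

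\begin{prop}\label{prop: sampling}
$\CS$ extends to a bounded operator from $\SH$ to $\ell^2_\sigma$.

{\rm(1).} If $n\geq5$, then $\CS$ has closed range.

{\rm(2).} If $n=4$ and $N$ is sufficiently large, then $\|H\|\ll\|\CS H\|$, uniformly in $N$.
\end{prop}

\begin{proof}
If $n\geq5$, choose exponents $\omega_j'$ with
\begin{equation}\label{3eq: omega'}
\max\{1,2(\sigma-\beta_j)\}<\omega_j'<\omega_j=\tfrac12n(\sigma-\beta_j).
\end{equation}
It is here that $n>4$ is used. If $n=4$, take $\omega'_0=\omega_0=4\sigma$.

Apply Proposition \ref{prop: Farey} (1) to $f_X=\sum_jf^j_X$ with the exponents $\omega_j'$, noting that $F(m)=w(m/X)\CS H(m)$. Multiply by $X^{2\sigma}$ and sum over $X$. The result is
\begin{equation}\label{3eq: two-sided}
\|H\|^2\ll\|\CS H\|^2+\sum_j\SE_j,\qquad \|\CS H\|^2\ll\|H\|^2+\sum_j\SE_j,
\end{equation}
where
\[
\SE_j=\sum_XX^{2\sigma-\omega_j'}D_{\omega_j'}(f^j_X)+\sum_\chi\nu_\chi\int_0^1|\phi^j_\chi(x)|^2x^{2\sigma}dx .
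\]
We have $4\sigma\leq\omega_0'\leq\omega_0$, and $x^{2\sigma}\leq x^{-2\sigma}$ on $(0,1)$. So \eqref{3eq: left} and \eqref{3eq: local 0} give
\begin{equation}\label{3eq: E0}
\SE_0\ll N^{-2\sigma}\|H\|^2 .
\end{equation}
For $z\in Z$ we have $2\sigma-\omega_z'-2\beta_z<0$ and $\beta_z<\sigma$. So \eqref{3eq: local z} and \eqref{3eq: residue} give
\begin{equation}\label{3eq: Ez}
\SE_z\ll\sum_\chi\nu_\chi q^{2\omega_z'}|r_{\chi,z}|^2\ll\|H\|^2 .
\end{equation}
Hence $\CS$ is bounded. If $n=4$, then $Z$ is empty, and (2) follows from \eqref{3eq: two-sided} and \eqref{3eq: E0}.

Now let $n\geq5$. Put $\eta_1=\min_j(\omega_j-\omega_j')$ and $\eta_2=\min\{\omega_0'-4\sigma,4\sigma\}$. Both are positive by \eqref{3eq: omega'}. For $T\geq1$ we have
\[
(q\br{X\xi})^{2\omega_0'}\leq T^{-2\eta_1}(q\br{X\xi})^{2\omega_0}+T^{2\omega_0'}\mathbf 1_{q\leq T}.
\]
Use this in the first part of $\SE_0$. In its second part, and in \eqref{3eq: Ez}, the characters with $q>T$ contribute $O(T^{-2\eta_1}\|H\|^2)$ by Lemma \ref{lem: reflection}. Therefore
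\[
\sum_j\SE_j\ll T^{-2\eta_1}\|H\|^2+C_T\|K_TH\|^2,
\]
where $C_T$ depends on $T$, and $K_T$ is the linear map recording the $\phi^0_\chi$ and $r_{\chi,z}$ with $q\leq T$, normed by
\[
\|K_TH\|^2=\sum_{\chi:\,q\leq T}\Big(\int_0^\infty|\phi^0_\chi(x)|^2x^{-2\sigma}\min\{x,x^{-1}\}^{\eta_2}dx+\sum_{z\in Z}|r_{\chi,z}|^2\Big).
\]

The map $K_T$ is compact. Indeed, since $\omega_0>1$, \eqref{3eq: left} shows that $H\mapsto e^{(\frac12-\sigma)u}\phi^0_\chi(e^u)$ is bounded from $\SH$ to the Sobolev space $W^{1,2}(\BR)$. By Rellich's theorem, multiplication by $e^{-\eta_2|u|/2}$ is compact from that space to $L^2(\BR)$. The residues are finitely many bounded functionals.

Fixing $T$ large, we deduce from \eqref{3eq: two-sided} that $\|H\|\ll\|\CS H\|+\|K_TH\|$. By compactness, there is a closed subspace of finite codimension on which $K_T$ has norm as small as we please. There $\CS$ is bounded below. Consequently, the range of $\CS$ is the sum of a closed subspace and a finite dimensional one, and it is closed.
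\end{proof}

\section{Construction of \Voronoi\ sequences}\label{sec: construction}

Let $\CS':\ell^2_{-\sigma}\to\SH'$ be the transpose of $\CS$. In either case of Proposition \ref{prop: sampling}, the closed range theorem shows that $\CS'$ has closed range and that
\begin{equation}\label{4eq: distance}
\operatorname{dist}(b,\ker\CS')\leq C\|\CS'b\|,\qquad b\in\ell^2_{-\sigma}.
\end{equation}
When $n=4$, the constant $C$ is independent of $N$.

\subsection{Approximate solutions}

\begin{lem}\label{lem: defect}
Let $b$ be any sequence supported on the integers coprime to $M$. Put $b_X(m)=b(m)w(m/X)^2$ and $S_X(\alpha)=\sum_mb(m)w(m/X)e(m\alpha)$. For $1\leq Y\leq\sqrt X$, we have, uniformly in $N$,
\[
\|\CS'b_X\|\ll X^{-\sigma}\bigg(\|S_X\|_{L^2(\fM(X,Y))}+\|S_X\|_{L^2(\BR/\BZ)}\sum_{j\in J}\Big(\frac X{\sqrt{NY^n}}\Big)^{\sigma-\beta_j}\bigg).
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop: Farey} (2) to $S_X$ and $f_X=\sum_jf_X^j$, with the exponents $\omega_j$. The sum bounded there is $\sum_mb_X(m)\CS H(m)$. Now insert Lemma \ref{lem: local}.
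\end{proof}

As a special case, let $\mathbf e_m$ be any unit vector of $\ell^2_{-\sigma}$ supported at the single integer $m$. Choose $X\asymp m$ with $w(m/X)^2\geq\frac12$. Then $\mathbf e_m=b_X$ for a sequence $b$ with $|S_X(\alpha)|\asymp X^\sigma$ for all $\alpha$. Hence
\begin{equation}\label{4eq: unit}
\|\CS'\mathbf e_m\|\ll\frac Y{\sqrt X}+\sum_{j\in J}\Big(\frac X{\sqrt{NY^n}}\Big)^{\sigma-\beta_j},\qquad 1\leq Y\leq\sqrt X .
\end{equation}

\subsection{Proof of Theorem \ref{thm: approximation}}

Take $M=1$, and apply Lemma \ref{lem: defect} with $b=a_0$ and $Y=X^\vartheta$. Since $\sigma-\beta_j>\frac2n$, the hypotheses give
\[
\|\CS'b_X\|\ll X^{\frac12-\sigma}\big(X^{-\frac12\eta}+X^{\frac2n-\vartheta}\big).
\]
Choose $\sigma$ in \eqref{3eq: sigma} so close to $\frac12$ that both exponents are negative. Then $\sum_X\CS'b_X$ converges in $\SH'$. As $\CS'$ has closed range, there is $a_1\in\ell^2_{-\sigma}$ with
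\begin{equation}\label{4eq: correction}
\CS'a_1=\sum_X\CS'b_X .
\end{equation}
For $H\in\SH_0$, the sequence $\CS H$ decays rapidly. Evaluating \eqref{4eq: correction} at $H$ therefore gives
\[
\Re\sum_m\big(a_0(m)-a_1(m)\big)\CS H(m)=0 .
\]
By Lemma \ref{lem: criterion}, $a=a_0-a_1$ is a \Voronoi\ sequence whose twists all vanish on $Z$. Finally,
\begin{equation}\label{4eq: size}
\sum_{m\leq x}|a_1(m)|^2\leq\|a_1\|^2x^{2\sigma},
\end{equation}
which is \eqref{1eq: close} with $\eta'=1-2\sigma$. \qed

\subsection{Proof of Corollary \ref{cor: Wilton}}

Take $M=1$, $Z$ empty and $b(m)=a_0(m)=e(m\alpha_0)$. Let $\frac1{n-2}<\sigma<\frac12$. Choose $\vartheta<\frac12$ with $\sigma(n\vartheta-1)>\frac12$, and put $Y=X^\vartheta$.

Let $\epsilon$ be small and $X$ large. If $\alpha\in\fM(X,Y)$, then for some $d\leq Y$
\[
d\|\alpha+\alpha_0\|\geq\|d\alpha_0\|-Y/X\gg Y^{-1-\epsilon}.
\]
Thus $X\|\alpha+\alpha_0\|$ exceeds a fixed positive power of $X$. By Poisson summation, $S_X(\alpha)\ll X^{-1}$ on $\fM(X,Y)$. Lemma \ref{lem: defect} now yields
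\[
\|\CS'b_X\|\ll X^{-1}+X^{\frac12-\sigma(n\vartheta-1)},
\]
which is summable over $X$. So \eqref{4eq: correction} and \eqref{4eq: size} hold with this $\sigma$, and $a=a_0-a_1$ is a \Voronoi\ sequence satisfying \eqref{1eq: RS}. By Cauchy's inequality, $\sum_{m\leq x}|a_1(m)|\ll x^{\frac12+\sigma}$. This proves the first assertion.

If $n\geq9$, we may take $\sigma=0.15$. Choose $a_1$ orthogonal to $\ker\CS'$. By \eqref{4eq: distance}, its inner product with $\mathbf e_m$ is $O(\|\CS'\mathbf e_m\|)$. For a suitable choice of the phase of $\mathbf e_m$, this inner product is $|a_1(m)|m^{-\sigma}$. With $Y=X^{0.34}$, \eqref{4eq: unit} gives
\[
\|\CS'\mathbf e_m\|\ll m^{-0.16}+m^{0.3(1-0.17n)}\ll m^{-0.159}.
\]
Hence $a_1(m)\ll m^{-0.009}$, which proves the second assertion. \qed

\subsection{Proof of Theorem \ref{thm: dimension}}

If $n\geq5$, take any admissible $\sigma$ and $Y=X^{9/20}$ in \eqref{4eq: unit}. Then $\|\CS'\mathbf e_m\|\to0$ as $m\to\infty$. If $n=4$, take $\sigma=\frac38$ and $Y=N^{-1/8}\sqrt X$. Then $\|\CS'\mathbf e_m\|\ll N^{-1/8}$ for large $m$.

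In both cases, provided $N$ is large when $n=4$, \eqref{4eq: distance} shows that $\mathbf e_m$ lies within distance $\frac12$ of $\ker\CS'$ for all large $m$ coprime to $M$. These vectors are orthonormal, so their projections on a finite dimensional subspace would tend to zero. Thus $\ker\CS'$ is an infinite dimensional Hilbert space, and its algebraic dimension is uncountable.

For $b\in\ker\CS'$, define $a$ by \eqref{1eq: partial Euler}. The map $b\mapsto a$ is linear and injective. By Lemma \ref{lem: criterion}, $a$ is a \Voronoi\ sequence whose twists all vanish on $Z$. Write $E(s,1)=\sum_k c(k)k^{-s}$. Then $c(k)\ll k^\epsilon$, and $c$ is supported on the integers composed of primes dividing $M$. Therefore
\[
\sum_m\frac{|a(m)|^2}{m^{2\sigma}}=\sum_k\frac{|c(k)|^2}{k^{2\sigma}}\sum_m\frac{|b(m)|^2}{m^{2\sigma}}<\infty,
\]
and \eqref{1eq: RS} follows. \qed

\section{Optimality}\label{sec: optimal}

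In this section the rank is arbitrary. Implied constants may depend on the sequence and on the data.

\subsection{Mean values on the critical line}

\begin{lem}\label{lem: second moment}
Let $a$ be a \Voronoi\ sequence satisfying \eqref{1eq: RS}, and let $\epsilon>0$. There is a constant $A$ such that
\begin{align}
\sum_{\chi:\,q=Q}\big|L(\tfrac12+it,\chi)\big|^2&\ll\br t^A\big(Q+Q^{n/2}\big)Q^\epsilon,\label{5eq: one modulus}\\
\sum_{\chi:\,q\leq Q}\big|L(\tfrac12+it,\chi)\big|^2&\ll\br t^A\big(Q^2+Q^{n/2}\big)Q^\epsilon .\label{5eq: all moduli}
\end{align}
\end{lem}

\begin{proof}
Let $s=\frac12+it$. Integrating $\Lambda(s+u,\chi)e^{u^2}/u$ along $\Re u=\pm2$ and using \eqref{1eq: FE}, we get
\[
|L(s,\chi)|\leq\frac1\pi\bigg|\int_{(2)}\sum_m\frac{a(m)\chi(m)}{m^{s+u}}\cdot(Nq^n)^{\frac u2}\frac{\gamma_\kappa(s+u)}{\gamma_\kappa(s)}\frac{e^{u^2}}u\,du\bigg| .
\]
On a fixed line $\Re u>0$, the quotient of gamma factors is $O(\br t^Ae^{A|u|})$ for some $A$. The terms with $m>B=Q^{n/2+\epsilon}$ contribute $O(\br t^A)$, on moving the contour far to the right. For the other terms, move it to $\Re u=\epsilon$. Then apply Cauchy's inequality and
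\begin{equation}\label{5eq: large sieve}
\sum_\chi\Big|\sum_{m\leq B}c(m)\chi(m)\Big|^2\leq(B+\Delta)\sum_{m\leq B}|c(m)|^2 .
\end{equation}
Here $\Delta=Q$ for the sum over $q=Q$, by orthogonality, and $\Delta=Q^2$ for the sum over $q\leq Q$, by the large sieve \cite[Theorem 7.13]{IK}. The lemma follows from \eqref{1eq: RS} after renaming $\epsilon$.
\end{proof}

By the Phragm\'en--Lindel\"of principle, $L(s,\chi)$ has polynomial growth in vertical strips. So for $\upsilon\in C_c^\infty(\BR_+)$, Mellin inversion and \eqref{5eq: one modulus} give
\begin{equation}\label{5eq: smooth sums}
\sum_{\chi:\,q=Q}\Big|\sum_ma(m)\chi(m)\upsilon(m/X)\Big|^2\ll X\big(Q+Q^{n/2}\big)Q^\epsilon .
\end{equation}

\subsection{Proof of Theorem \ref{thm: optimal}}

\subsubsection{The strip}

Let $\beta=\Re z>1-\frac2n\geq\frac12$, and choose $m_0$ with $a(m_0)\neq0$. Suppose that $L(z,\chi)=0$ for all but finitely many $\chi$. Put $V(y)=\frac1{2\pi i}\int_{(2)}e^{u^2}y^{-u}du/u$. This function is bounded, tends to $1$ at zero, and decays rapidly at infinity. For $\chi$ of large conductor, a contour shift gives
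\[
\sum_m\frac{a(m)\chi(m)}{m^z}V\Big(\frac mX\Big)\ll X^{\frac12-\beta}\int_{\BR}\big|L(\tfrac12+it,\chi)\big|e^{-t^2/2}dt .
\]
Take $X=Q^{n/2}$. Multiply by $\overline\chi(m_0)$, and sum over the $\chi$ of prime conductor $p\in[Q,2Q]$. By \eqref{5eq: all moduli}, the right side contributes $O(X^{\frac12-\beta}Q^{1+\frac n4+\epsilon})$.

On the left, the $m$-th term is weighted by
\[
\sum_p\big((p-1)\mathbf 1_{p\mid m-m_0}-\mathbf 1_{p\nmid m}\big).
\]
This weight is $\asymp Q^2/\log Q$ for $m=m_0$, and $O(Qm^\epsilon)$ otherwise. Using \eqref{1eq: RS}, we arrive at
\[
Q^2/\log Q\ll Q^{1+\epsilon}+Q^{1+\frac12n(1-\beta)+\epsilon}.
\]
This is false for small $\epsilon$ and large $Q$, and (1) is proved.

\subsubsection{The rank}

Suppose that $n\leq3$ and that $a$ satisfies \eqref{1eq: close} with $a_0(m)=e(m\alpha_0)$. Then $a$ satisfies \eqref{1eq: RS}. Infinitely many convergents $c/Q$ of $\alpha_0$ have odd denominator. Take such a convergent, let $X=Q^2$, and let $\upsilon\geq0$ be nonzero and supported in $(0,\frac1{10})$. For $\chi$ of conductor $Q$, Poisson summation gives
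\[
\Big|\sum_ma_0(m)\chi(m)\upsilon(m/X)\Big|=\frac X{\sqrt Q}\Big|\sum_{k\in\BZ}\overline\chi(k)\,\widehat\upsilon\big(X(k/Q-\alpha_0)\big)\Big|\gg\frac X{\sqrt Q}.
\]
Indeed, $|\widehat\upsilon|\gg1$ on $[-1,1]$, so the term $k=c$ dominates when $Q$ is large.

There are $\gg Q^{1-\epsilon}$ primitive characters to the odd modulus $Q$. So the left side of \eqref{5eq: smooth sums}, formed with $a_0$, is $\gg X^{2-\epsilon}$. Formed with $a-a_0$ it is $O(X^{2-\eta'})$, by \eqref{5eq: large sieve}. Formed with $a$ it is $O(X^{7/4+\epsilon})$, by \eqref{5eq: smooth sums}. This contradiction proves (2).

\subsubsection{The major arcs}

Choose $\vartheta<\vartheta'<\frac2n$. For large $k$, let $X_k=4^k$, and let $\chi_k$ have prime conductor $p_k\asymp X_k^{\vartheta'}$. With $\upsilon\geq0$ nonzero and supported in $(1,2)$, put
\[
a_0(m)=\sum_k\overline{\chi_k}(m)\upsilon(m/X_k).
\]
Only $O_w(1)$ values of $k$, all with $X_k\asymp X$, contribute to the sum in \eqref{1eq: major}. Expand $\overline{\chi_k}(m)$ in the characters $e(cm/p_k)$ with $p_k\nmid c$. If $X$ is large and $\alpha\in\fM(X,X^\vartheta)$, then for some $d\leq X^\vartheta<p_k$
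\[
d\|\alpha+c/p_k\|\geq1/p_k-X^{\vartheta-1}\gg X^{-\vartheta'}.
\]
Since $\vartheta+\vartheta'<1$, Poisson summation shows that the sum is negligible there. Thus \eqref{1eq: major} holds.

If a \Voronoi\ sequence $a$ satisfied \eqref{1eq: close}, then
\[
X_k\ll\Big|\sum_ma(m)\chi_k(m)\upsilon(m/X_k)\Big|\ll X_k^{\frac12+\frac14n\vartheta'+\epsilon}
\]
by \eqref{5eq: smooth sums}. This is impossible because $n\vartheta'<2$, and (3) is proved. \qed

\end{document}
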